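# Sharp Error Bounds and Exact Asymptotics for User-Centric Interference Nulling in Multi-Antenna Heterogeneous Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** User-centric interference nulling (IN) couples the beamformers in a heterogeneous network (HetNet) through the positions of the scheduled users. The coverage formula of Cui, Wu, Jiang and Clerckx removes this coupling by Poisson and independence approximations. In this paper, we analyze their scheme without these approximations. We first prove that their formula, evaluated with the true distribution of the number of IN requests, has error $O(U^{-1/2})$, where $U$ is the maximum IN degree of freedom (DoF). The bound is uniform in the signal-to-interference ratio (SIR) threshold, the IN thresholds and the antenna numbers, and its order is optimal. With the request distribution originally used, the error need not vanish. Then, we find the exact asymptotics in both SIR threshold regimes for arbitrary path loss exponents. In particular, we close the gap between the known orders at high thresholds. Finally, we optimize the three design parameters jointly. At low thresholds, we determine the optimal design for large macro arrays. At sufficiently high thresholds, every design that performs IN is strictly worse than performing none.

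## I. Introduction

When macro and pico base stations (BSs) share a band, a user's SIR is often limited by a few nearby macro-BSs. A multi-antenna BS can place a null on such a user, at the price of one DoF for its own signal. In user-centric IN, the users request these nulls. Whether a request is granted depends on competing requests from other cells, which makes the coverage probability hard to compute.

Li, Zhang, Haenggi and Letaief [1] analyze user-centric IN in a single tier. Cui, Wu, Jiang and Clerckx [2] treat two-tier HetNets, with an adjustable maximum IN DoF and one IN threshold per tier. Their main result [2, Theorem 1] is a coverage formula that treats the scheduled users as Poisson and the nulling decisions as independent. Later work adopts the same approximations [3], or replaces random counts by their means [4]. However, the support for these approximations is numerical, and the asymptotic results of [2] concern only the approximate formula. For unequal path loss exponents, [2, Theorem 3] gives bounds of different orders in the SIR threshold $\beta$, namely $\beta^{-2/\alpha_{\min}}$ and $\beta^{-2/\alpha_{\max}}$. The optimization of the IN thresholds is left open there.

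More is known without IN. Ganti and Haenggi [5] derive both SIR asymptotics for stationary single-tier networks, and Miyoshi and Shirai [6] give sufficient conditions for the tail formula. Wei et al. [7] develop related approximations for HetNets. These works do not cover gains that are coupled through user requests. It is also known that a user in the typical cell and a user at a fixed location have different link distance distributions [8], [9]. This distinction turns out to matter here.

In this paper, we study the scheme of [2] with all its dependencies retained. We obtain the following results.

- We bound the error of the coverage formula over the whole parameter range, and show that the order $U^{-1/2}$ is optimal. We also show that the mean request count used in [2] must be corrected for the error to vanish (Theorems 1 and 2).
- We obtain the exact orders and coefficients in both asymptotic regimes. The order at high thresholds is $\beta^{-2/\alpha_{\max}}$ (Theorems 3 and 5).
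- We solve the joint design problem at low thresholds as the number of macro antennas grows, and at high thresholds for any number of antennas (Theorems 4 and 6).

The proofs use the stabilization method of geometric probability [10] and a covariance identity for Poisson processes [11]. Theorems 3 and 5 adapt the moment and rescaling arguments of [5], [6]. Table I collects the notation.

**Table I. Key notations.**

| Notation | Description |
|---|---|
| $\lambda_j,P_j,N_j,\alpha_j$ | Density, power, antenna number and path loss exponent of tier $j$ |
| $\delta_j,\Lambda_j$ | $2/\alpha_j$ and $\pi\lambda_jP_j^{\delta_j}$ |
| $w_x,W$ | Mean power at the origin from BS $x$, and from the serving BS |
| $U,T_j$ | Maximum IN DoF, IN threshold of tier $j$ |
| $K_y,L$ | Number of requests to macro-BS $y$, request load |
| $\mathcal S,\hat{\mathcal S}[\nu]$ | True coverage probability, formula with request distribution $\nu$ |

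## II. Network Model

Macro-BSs (tier 1) and pico-BSs (tier 2) form independent planar Poisson point processes (PPPs) $\Phi_1,\Phi_2$ with densities $\lambda_1,\lambda_2>0$. Write $\Phi$ for their union, with tier labels, and $\lambda(dx)$ for its intensity measure. We assume $N_1>N_2\ge1$, $\alpha_j>2$, single-antenna users, independent Rayleigh fading and no noise. As in [2], every BS transmits.

A tier-$j$ BS $x$ delivers mean power $w_x(z)=P_j|x-z|^{-\alpha_j}$ at $z$. The powers $w_x=w_x(0)$ of tier $j$ form a PPP with intensity
$$\Lambda_j\delta_jw^{-\delta_j-1}\,dw.\tag{1}$$

Unless stated otherwise, $c$ and $C$ are positive constants depending only on the densities, powers and path loss exponents. We write $\|\cdot\|_r$ for the $L^r$ norm, and $C_r$ may also depend on $r$. The disk with center $a$ and radius $s$ is $B(a,s)$.

### A. User Association

The cell $V_x$ is the set of locations where $x$ has the largest mean power. Users form an independent PPP of density $\lambda_u$, and each BS schedules one of its users uniformly at random. Thus, given $\Phi$ and independently across cells, $V_x$ has a scheduled user with probability $1-e^{-\lambda_u|V_x|}$, located uniformly in $V_x$. We also allow the fully loaded case $\lambda_u=\infty$.

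### B. Performance Metric

The typical user $u_0$ is placed at the origin and observed when it is scheduled. It therefore replaces any other scheduled user of its cell. Let $\mathcal U_j$ be the event that tier $j$ serves $u_0$, let $\mathcal A_j=\Pr(\mathcal U_j)$, and let $Y_j$ be the link distance given $\mathcal U_j$. The coverage probabilities are
$$\mathcal S_j=\Pr(\mathrm{SIR}_0>\beta\mid\mathcal U_j),\qquad \mathcal S(\beta,U,T_1,T_2)=\mathcal A_1\mathcal S_1+\mathcal A_2\mathcal S_2 .$$

## III. User-Centric Interference Nulling Scheme

In this section, we recall the scheme of [2] and then describe the true request counts.

### A. Scheme Description

Fix $U\in\{0,\dots,N_1-1\}$ and $T_1,T_2\ge1$. A scheduled user at $z$, served by a tier-$j$ BS $x$, sends a request to each macro-BS $y\ne x$ with $w_x(z)<T_jw_y(z)$. A macro-BS receiving $K_y$ requests grants $\min(U,K_y)$ of them, chosen uniformly, by zero-forcing. Pico-BSs use maximum ratio transmission.

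Given all BS and user positions, the requests of $u_0$ are granted independently, with probabilities
$$q_y=\phi(K_y),\qquad \phi(k)=U/\max(U,k),$$
where $\phi=0$ if $U=0$. Put $M_1(k)=N_1-\min(U,k)$ and $M_2(k)=N_2$. On $\mathcal U_j$, let $M=M_j(K_{\rm s})$, where $K_{\rm s}$ is the request count of the serving BS. The standard beamforming gain distributions [2, Section III-A], [12] give, exactly in law,
$$\mathrm{SIR}_0=\frac{WG_M}{I},\qquad I=\sum_y h_yw_y .\tag{2}$$
The sum runs over the non-serving BSs that do not null $u_0$. Here $G_m=E_1+\dots+E_m$, and the $E_i$ and $h_y$ are unit exponentials, independent of each other and of all positions and decisions.

### B. Preliminary Results

Insert a tier-$j$ BS into $\Phi$, without $u_0$. Let $Y_j^\circ$ be the distance to its scheduled user, with $Y_j^\circ=0$ if it has none. Define the *request load*
$$L=\sum_{j=1}^2\ell_j\big(T_j^{\delta_1}-1\big),\qquad \ell_j=\pi\lambda_j\Big(\frac{P_1}{P_j}\Big)^{\delta_1}\mathrm E\big[(Y_j^\circ)^{2\alpha_j/\alpha_1}\big].\tag{3}$$
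The two numbers $\ell_j$ do not depend on the design. Replacing $Y_j^\circ$ by $Y_j$ in (3) gives numbers $\bar\ell_j$ and a load $\bar L$. This $\bar L$ is the Poisson mean in [2, Lemma 1].

**Lemma 1.** *We have $0<\ell_j<\infty$. Insert at most two BSs at fixed positions, one of them a macro-BS $y$. Then, with or without $u_0$, for every $r\ge2$,*
$$\|K_y-L\|_r\le C_r\sqrt{1+L}.$$

*Proof:* See Appendix A.

For a function $F$ of the BS configuration, let $D_aF=F(\Phi\cup\{a\})-F(\Phi)$.

**Lemma 2.** *Insert a macro-BS $y$, without $u_0$, and let $\mu_k(\Phi)=\Pr(K_y=k\mid\Phi)$. For any further BS $a$,*
$$\Big\|\sum_k|D_a\mu_k|\Big\|_2\le\frac{C}{\sqrt{1+L}}.$$

*Proof:* See Appendix B.

Let $K^\circ$ be the request count of a macro-BS inserted at the origin. Its distribution $\nu^\circ$ is the true request distribution of a typical macro-BS.

## IV. Coverage Probability–General SIR Threshold Regime

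In this section, we compare the true coverage probability with the tractable formula. For a distribution $\nu$ on the nonnegative integers, define a *decoupled model* by two changes to (2). First, $K_{\rm s}$ is drawn independently from $\nu$. Second, each request of $u_0$ is granted independently with probability $p=\sum_k\nu_k\phi(k+1)$. By (1) and the Laplace functional of a PPP, the coverage probabilities of this model are given by
$$\mathcal A_j\hat{\mathcal S}_j[\nu]=\sum_k\nu_k\int_0^\infty\sum_{n=0}^{M_j(k)-1}\frac{(-\beta)^n}{n!}\frac{\partial^n e^{-\Psi_j}}{\partial\beta^n}\,\Lambda_j\delta_jw^{-\delta_j-1}dw,\tag{4}$$
where
$$\Psi_j=\sum_{i=1}^2\frac{\Lambda_i}{w^{\delta_i}}\Big(1+\int_0^1\frac{\beta\delta_it^{-\delta_i}}{1+\beta t}dt\Big)-\frac{p\Lambda_1}{w^{\delta_1}}\int_{1/T_j}^1\frac{\beta\delta_1t^{-\delta_1}}{1+\beta t}dt .$$
Put $\hat{\mathcal S}=\mathcal A_1\hat{\mathcal S}_1+\mathcal A_2\hat{\mathcal S}_2$. The formula of [2, Theorem 1] is $\hat{\mathcal S}[\mathrm{Poi}(\bar L)]$.

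**Theorem 1 (Coverage Probability).** *For $U\ge1$, let*
$$\varepsilon=\frac{\sqrt{1+L}}{\max(U,L)}\le\sqrt{\frac{2}{\max(U,L)}},\qquad \eta=\frac{\sqrt{1+\min(U,L)}}{N_1-\min(U,L)} .$$
*The following hold for all $\beta>0$, $T_1,T_2\ge1$, $N_1>N_2$ and $1\le U<N_1$.*

*1) With the true request distribution,*
$$\big|\mathcal S_j-\hat{\mathcal S}_j[\nu^\circ]\big|\le C\varepsilon\min\{1,(N_j/\beta)^{\delta_j}\},\qquad j=1,2.\tag{5}$$

*2) With $\mathrm{Poi}(L)$ in place of $\nu^\circ$, (5) holds for $j=2$. It holds for $j=1$ with $\varepsilon+\eta$ in place of $\varepsilon$.*

*3) If $U\le\theta N_1$ for some $\theta<1$, then $|\hat{\mathcal S}[\mathrm{Poi}(L)]/\mathcal S-1|\le C_\theta U^{-1/2}$.*

*Proof:* See Appendix C.

Thus the formula of [2] becomes asymptotically exact once its request distribution is corrected. If a fixed fraction of the macro antennas is reserved for the signal, it suffices to replace $\bar\ell_j$ by $\ell_j$. The next theorem shows that the rate is optimal and that the correction is needed.

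**Theorem 2 (Sharpness).**

*1) Let $\lambda_u=\infty$. There are $\beta>0$ and a sequence of antenna numbers and designs with $U\to\infty$ along which $\mathcal S-\hat{\mathcal S}[\nu^\circ]\ge cU^{-1/2}$.*

*2) Let $\alpha_1=\alpha_2$, $P_1\ge P_2$ and $0<\lambda_u\le\infty$. Then $\ell_2<\bar\ell_2$. Fix any $\beta$ and $N_2$, and take $T_1=1$, $U=\lceil L\rceil$ and $N_1=2U$. As $T_2\to\infty$, the error $\mathcal S-\hat{\mathcal S}[\mathrm{Poi}(\bar L)]$ has a strictly positive limit.*

*Proof:* See Appendix D.

The reason for 2) is that every nonempty cell schedules one user, whatever its size. The distribution of $Y_j$ gives extra weight to large cells, whose users send requests over longer distances.

## V. Asymptotic Outage Probability Analysis–Low SIR Threshold Regime

### A. Asymptotic Outage Probability Analysis

In this part, we let $\beta\to0$ in the true model. Put $X=I/W$. The case $T_1=T_2=1$ is equivalent to $U=0$, so we assume $\max(T_1,T_2)>1$.

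**Theorem 3 (Asymptotic Outage Probability).** *As $\beta\to0$, we have $1-\mathcal S_1\sim b_1\beta^{N_1-U}$ and $1-\mathcal S_2\sim b_2\beta^{N_2}$, where*
$$b_1=\frac{\mathrm E[X^{N_1-U}\mathbf 1\{K_{\rm s}\ge U\}\mid\mathcal U_1]}{(N_1-U)!},\qquad b_2=\frac{\mathrm E[X^{N_2}\mid\mathcal U_2]}{N_2!}.$$
*Both coefficients are positive and finite, and $b_2$ is nonincreasing in $U$.*

*Proof:* See Appendix E.

The order gain $\min(N_1-U,N_2)$ found in [2] is therefore the true one. It also follows that, for fixed thresholds, one of $U=N_1-N_2-1$ and $U=N_1-N_2$ minimizes the asymptotic outage probability, as in [2, Lemma 4].

### B. Asymptotic Outage Probability Optimization

In this part, we optimize the thresholds as well. The best order gain is $N_2$, so we consider
$$b^*=\inf_{U,T_1,T_2}\ \lim_{\beta\to0}\beta^{-N_2}(1-\mathcal S).$$
Let $X_2$ be the part of $X$ due to pico-BSs. Define the design-independent constants
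$$b_\infty=\frac{\mathrm E[X_2^{N_2};\mathcal U_2]}{N_2!},\qquad \gamma=\frac{\Lambda_1\delta_1}{1-\delta_1}\cdot\frac{\mathrm E[W^{-\delta_1}X_2^{N_2-1};\mathcal U_2]}{(N_2-1)!}.$$

**Theorem 4 (Joint Optimum at Low Thresholds).** *For fixed $N_2$, as $N_1\to\infty$,*
$$b^*=b_\infty+(\gamma+o(1))\,(\ell_2/N_1)^{\alpha_1/2-1}.\tag{6}$$
*The expansion is attained by $U=N_1-N_2-1$, $T_1=1$, and $T_2$ chosen so that $L=U-U^{2/3}$. Every sequence of designs attaining it satisfies*
$$U\sim N_1,\qquad T_2\sim(N_1/\ell_2)^{\alpha_1/2},\qquad T_1=o(T_2).$$

*Proof:* See Appendix F.

Hence almost all macro DoF should protect pico-users, at a load close to the nulling capacity. The exponent in (6) is familiar from the cancellation of nearest interferers at a receiver [12].

## VI. Asymptotic Coverage Probability Analysis–High SIR Threshold Regime

### A. Asymptotic Coverage Probability Analysis

In this part, we let $\beta\to\infty$. Put $I_\infty=\sum_{y\in\Phi}h_yw_y$ and $\kappa_i=\Lambda_i\pi\delta_i/\sin(\pi\delta_i)$. The Laplace transform of $I_\infty$ is $\exp(-\kappa_1s^{\delta_1}-\kappa_2s^{\delta_2})$, so
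$$\Omega_j:=\mathrm E[I_\infty^{-\delta_j}]=\frac1{\Gamma(\delta_j)}\int_0^\infty s^{\delta_j-1}e^{-\kappa_1s^{\delta_1}-\kappa_2s^{\delta_2}}ds .$$

**Theorem 5 (Asymptotic Coverage Probability).** *For all $\alpha_1,\alpha_2>2$ and every design, $\mathcal A_j\mathcal S_j\sim c_j\beta^{-2/\alpha_j}$ as $\beta\to\infty$, where*
$$c_1=\Lambda_1\mathrm E\Big[\frac{\Gamma(M_1(K^\circ)+\delta_1)}{\Gamma(M_1(K^\circ))}I_\infty^{-\delta_1}\Big],\qquad c_2=\Lambda_2\Omega_2\frac{\Gamma(N_2+\delta_2)}{\Gamma(N_2)} .$$
*Consequently, $\beta^{2/\alpha_{\max}}\mathcal S$ tends to $c_1$, $c_2$ or $c_1+c_2$ when $\alpha_1>\alpha_2$, $\alpha_1<\alpha_2$ or $\alpha_1=\alpha_2$, respectively. The same statements hold for $\hat{\mathcal S}[\nu]$, with $c_1$ replaced by*
$$\hat c_1[\nu]=\Lambda_1\Omega_1\sum_k\nu_k\frac{\Gamma(M_1(k)+\delta_1)}{\Gamma(M_1(k))}.$$

*Proof:* See Appendix G.

This closes the gap in [2, Theorem 3], both for the approximate formula and for the true network. For $U\ge1$, Theorem 1 also gives $|c_1-\hat c_1[\nu^\circ]|\le C\varepsilon N_1^{\delta_1}$.

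### B. Asymptotic Coverage Probability Optimization

When $\alpha_1<\alpha_2$, the leading term does not depend on the design, so it cannot identify an optimum. We therefore compare the coverage probabilities themselves.

**Theorem 6 (Joint Optimum at High Thresholds).** *There are $\underline\beta<\infty$ and $c>0$, depending also on $N_1,N_2$, such that for all $\beta\ge\underline\beta$, $U\ge1$ and $T_1,T_2\ge1$,*
$$\mathcal S(\beta,0,1,1)-\mathcal S(\beta,U,T_1,T_2)\ge c\min(1,L)\,\beta^{-2/\alpha_1}.$$

*Proof:* See Appendix H.

In [2, Lemma 5], the thresholds are fixed and the objective is an approximate asymptote or its upper bound. Theorem 6 concerns the true coverage probability, and it allows the thresholds to be tuned to $\beta$.

## VII. Conclusions

In this paper, we analyzed user-centric IN without Poisson or independence approximations. After a correction of the request distribution, the known coverage formula has a uniform error of the optimal order $U^{-1/2}$. We also determined both asymptotic regimes and characterized the jointly optimal designs in them.

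We do not obtain a closed form for $\mathcal S$, and the constant in Theorem 1 is not evaluated, so the theorem gives no numerical guarantee for small $U$. The quantities $\ell_j$ and $\nu^\circ$ are defined through the typical BS and have no closed form here. Theorem 4 does not identify the best thresholds for a fixed small $N_1$.

## Appendix

We use three published tools.

- **Mecke formula** [11, Theorem 4.1]. For $f\ge0$, $\mathrm E\sum_{x\in\Phi}f(x,\Phi)=\int\mathrm Ef(x,\Phi\cup\{x\})\lambda(dx)$.
- **Covariance identity** [11, Theorem 20.2]. Let $F,F'$ be square-integrable functions of a possibly marked PPP, with $DF,DF'\in L^2(\Pr\otimes\lambda)$. Obtain $\Phi^t$ by keeping each point with probability $t$ and adding an independent PPP of intensity $(1-t)\lambda$. Then
$$\mathrm{Cov}(F,F')=\int_0^1\!\!\int\mathrm E\big[D_yF(\Phi)\,D_yF'(\Phi^t)\big]\lambda(dy)\,dt.\tag{7}$$
- **Burkholder's inequality** [13]. Martingale differences satisfy $\|\sum d_i\|_r\le C_r\|(\sum d_i^2)^{1/2}\|_r$ for $r\ge2$. Let $F$ be an integrable function of countably many independent blocks, and let $F^{(a)}$ be its value after resampling block $a$. With the inequalities of Minkowski and Jensen, we get
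$$\|F-\mathrm EF\|_r^2\le C_r\sum_a\|F-F^{(a)}\|_r^2.\tag{8}$$

We also use one consequence of (1). Given $W$ and the serving tier, the tier-$i$ BSs with $w_y<W/T$, where $T\ge1$, form a PPP. The sum of $h_yw_y/W$ over them has $k$th cumulant
$$k!\,\Lambda_iW^{-\delta_i}\frac{\delta_i}{k-\delta_i}T^{\delta_i-k}.\tag{9}$$
All moments of $1/W$ are finite. Hence so are all moments of $X_0$, the value of $I/W$ without nulling.

### A. Proof of Lemma 1

Put $\tau=\max(T_1,T_2)^{1/\alpha_1}$. To couple different configurations, mark each BS with its own unit-rate PPP on $\mathbb R^2\times[0,\lambda_u)$. The BS schedules the point in its cell with the smallest last coordinate. This reproduces the law in Section II-A. Conditioning on $\Phi$ always refers to positions and tiers only.

A user at $z$ served by a tier-$j$ BS $x$ sends requests within the radius $R(z)=(T_jP_1/w_x(z))^{1/\alpha_1}$. For any location $y$, let $Q(y)$ count the scheduled users with $|z-y|<R(z)$. If $y$ is a macro-BS, then $|K_y-Q(y)|\le1$. Introducing $u_0$ changes $K_y$ by at most one, so we omit $u_0$.

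*1) Effect of a local change.* For $a\in\mathbb R^2$, define
$$d_a(z)=\max_j\mathrm{dist}\big(z,\Phi_j\setminus B(a,1)\big),\qquad \rho_a=\sup_z\big(d_a(z)-|z-a|/4\big)\ge1 .$$
The function in the supremum is $5/4$-Lipschitz. A union bound over $a+\mathbb Z^2$ gives, for $t\ge2$,
$$\Pr(\rho_a>t)\le\sum_{v\in\mathbb Z^2}\sum_je^{-\pi\lambda_j((t-1+|v|/4)^2-1)}\le Ce^{-ct^2}.\tag{10}$$

Take two marked configurations that contain $\Phi\setminus B(a,1)$ and agree outside $B(a,1)$. Call a BS *affected* if it lies in $B(a,1)$ or its two cells differ. In either configuration, every $z$ is within $\rho_a+|z-a|/4$ of its server. This has three successive consequences.

- A location served from $B(a,1)$ lies in $B(a,3\rho_a)$. Only such locations can change server.
- Every affected BS lies in $B(a,5\rho_a)$.
- The cell of an affected BS lies in $B(a,8\rho_a)$.

On the last disk, $R(z)\le\tau d_a(z)\le3\tau\rho_a$, because the serving power is at least $P_1d_a(z)^{-\alpha_1}$.

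Let $n_a$ count the BSs of the two configurations in $B(a,5\rho_a)$. Let $\sigma^2=\mathrm{Var}(K_y\mid\Phi)=\sum_{x\ne y}p_x(1-p_x)$, where $p_x$ is the conditional probability that cell $x$ sends a request to $y$. Each of $Q(y)$, $K_y$ and $\sigma^2$ is a sum over BSs of terms in $[0,1]$, and each term depends only on the BS, its mark and its cell. So each of the three changes by at most
$$n_a\mathbf 1\{|y-a|\le11\tau\rho_a\}.\tag{11}$$
We apply this to insertions of boundedly many BSs and to resampling in $B(a,1)$. In these cases, (10) shows that all moments of $n_a$ are bounded uniformly in $a$.

*2) Mean.* The bound on $R(z)$, applied to a BS inserted at $a$, shows that $\ell_j<\infty$. Positivity is clear. Without insertions, the Mecke formula and stationarity give
$$\mathrm EQ(y)=\ell_1T_1^{\delta_1}+\ell_2T_2^{\delta_1}=L+\ell_1+\ell_2 .$$
By (11), each insertion changes this mean by at most $C$. Hence $|\mathrm EK_y-L|\le C$. Note also that $c\tau^2\le1+L\le C\tau^2$.

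*3) Fluctuations.* Apply (8), taking as blocks the marked processes in the unit squares centered at $a\in\mathbb Z^2$. The marks of the inserted BSs form one more block, whose effect is at most two. For $F=K_y$ or $F=\sigma^2$, (10) and (11) give
$$\|F-\mathrm EF\|_r^2\le C_r+C_r\sum_a\Pr(11\tau\rho_a\ge|y-a|)^{1/r}\le C_r\tau^2.\tag{12}$$
This proves the lemma. ∎

### B. Proof of Lemma 2

The sum in the lemma is at most $2$, so we may assume that $\tau$ is large. We first show that $\mathrm E\sigma^2\ge c\tau^2$.

Choose $j$ with $T_j=\tau^{\alpha_1}$, and insert a tier-$j$ BS $x$ with $\tau\le|x-y|\le2\tau$. On $B(x,\tau/2)$ we have $3^{-\alpha_1}P_1\le T_jw_y(z)\le2^{\alpha_1}P_1$. So there are constants $0<d_1<d_2$ such that a user of $x$ in this disk sends a request to $y$ if $|z-x|>d_2$, and sends none if $|z-x|<d_1$.

The cell $V_x$ contains $B(x,2d_2)$ if a sufficiently large fixed disk around $x$ holds no other BS. Cells are almost surely bounded, and inserting $y$ can only shrink them. Hence, for some constant $d_3$,
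$$\Pr\big(B(x,2d_2)\subset V_x\subset B(x,d_3)\big)\ge c .$$
On this event, $c\le p_x\le1-c$. Integrating over $x$ by the Mecke formula gives $\mathrm E\sigma^2\ge c\tau^2$. By (12) with $r=4$, $\Pr(\sigma^2<\mathrm E\sigma^2/2)\le C\tau^{-4}$. Therefore
$$\|(1+\sigma^2)^{-1/2}\|_4\le C/\tau.\tag{13}$$

Next, we use a classical smoothing bound. A sum $\Sigma$ of independent Bernoulli variables is unimodal. So the total variation distance between $\Sigma$ and $\Sigma+1$ equals $\max_k\Pr(\Sigma=k)$. By Fourier inversion, this is at most
$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{-(1-\cos t)\mathrm{Var}\,\Sigma}dt\le\frac{C}{\sqrt{1+\mathrm{Var}\,\Sigma}}.$$

Given $\Phi$, the BSs unaffected by inserting $a$ contribute the same such sum to both versions of $K_y$. Its variance is at least $\sigma^2-n_a$. The remaining contributions are independent of it and lie in $[0,n_a]$. Thus
$$\sum_k|D_a\mu_k|\le\frac{Cn_a}{\sqrt{1+(\sigma^2-n_a)_+}}\le\frac{Cn_a^2}{\sqrt{1+\sigma^2}} .$$
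Hölder's inequality and (13) complete the proof. ∎

### C. Proof of Theorem 1

Insert a tier-$j$ BS $x$ as a candidate server. By the Mecke formula,
$$\mathcal A_j\mathcal S_j=\lambda_j\int_{\mathbb R^2}\Pr\Big(w_x>\max_{y\in\Phi}w_y,\ w_xG_M>\beta I\Big)dx.\tag{14}$$
The same representation holds in the decoupled model.

Let $w_*$ and $h_*$ be the mean power and fading of the nearest point of $\Phi_2$. Let $J$ be the interference from the rest of $\Phi_2$. Pico-BSs never null, so the event in (14) implies $\chi=1$, where
$$\chi=\mathbf 1\{w_x>w_*,\ w_xG_{N_j}>\beta J\}.$$

All moments of $1/w_*$ and $G_N/N$ are bounded, uniformly in $N$. All moments of $1/J$ are finite too. Indeed, for every $k$, $J$ is at least the mean power of the $(k+1)$th nearest pico-BS times an independent $\mathrm{Gamma}(k,1)$ variable.

Put $s_j=\max(1,\beta/N_j)$ and $H=\chi(1+1/w_*)$. The inequalities of Markov and Hölder give
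$$\|H\|_r\le C_r\,\omega_x,\qquad \omega_x:=\min\{1,(w_x/s_j)^2\}.\tag{15}$$
Since $\delta_1+\delta_j<2$, (1) gives
$$\int\omega_x\,dx\le Cs_j^{-\delta_j},\qquad\int w_x^{-\delta_1}\omega_x\,dx\le Cs_j^{-\delta_1-\delta_j},\qquad\int\min(1,w_y)\lambda(dy)\le C.\tag{16}$$

*1) Decoupling the nulling decisions.* Give each macro-BS an independent uniform variable $\xi_y$. It grants a request of $u_0$ when $\xi_y\le q_y$. Consider a second model with the same $M$ and other probabilities $q'_y$, determined by the positions.

Condition on everything except $h_*$, whose density is at most one. Let $\mathcal D$ be the set of BSs whose decisions differ. The conditional coverage probabilities differ by at most
$$\chi\min\Big(1,\sum_{y\in\mathcal D}h_yw_y/w_*\Big).$$
Averaging over these $h_y$ bounds this by $H\sum_{y\in\mathcal D}\min(1,w_y)$. Now average over $\xi_y$, and apply the Mecke formula, Cauchy–Schwarz and (15). The two values of $\mathcal A_j\mathcal S_j$ differ by at most
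$$C\iint\mathbf 1\{w_x/T_j<w_y<w_x\}\,\omega_x\min(1,w_y)\,\|q_y-q_y'\|_2\,dy\,dx.\tag{17}$$
Here $y$ is a macro-BS, and the norm is taken with $x$ and $y$ inserted.

Let $\nu$ be $\nu^\circ$ or $\mathrm{Poi}(L)$, and let $\hat K\sim\nu$. In both cases $\|\hat K-L\|_2\le C\sqrt{1+L}$. Since
$$|\phi(k)-\phi(L)|\le|k-L|/\max(U,L),$$
Lemma 1 gives $\|q_y-p\|_2\le C\varepsilon$. By (16) and (17), replacing every $q_y$ by $p$ costs at most $C\varepsilon s_j^{-\delta_j}$. This proves 1) and 2) for $j=2$.

*2) Decoupling the signal gain.* Let $j=1$. Let $\hat I$ be the interference after the replacement, and put
$$F_m(\Phi)=\Pr(x\text{ serves }u_0,\ w_xG_m>\beta\hat I\mid\Phi).$$
When $x$ serves $u_0$, the presence of $u_0$ does not affect $K_x$. Given $\Phi$, this count is independent of $\hat I$ and the $G_m$. With $\mu_k=\Pr(K_x=k\mid\Phi)$, the remaining error is therefore
$$e=\lambda_1\int\sum_k\mathrm E\big[(\mu_k-\nu_k)F_{M_1(k)}\big]dx.\tag{18}$$
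We bound it in two ways.

First, let $\nu=\nu^\circ$. Then $\nu_k=\mathrm E\mu_k$, and the summands are covariances. For $m\le N_1$,
$$|D_yF_m|\le\mathrm E[H\mid\Phi]\min(1,w_y).\tag{19}$$
If $w_y\ge w_*$, this follows from $0\le F_m(\Phi\cup\{y\})\le F_m(\Phi)\le\mathrm E[\chi\mid\Phi]$. If $w_y<w_*$, the association is unchanged, and the argument with $h_*$ in step 1 applies.

The bounds (11) and (19) verify the hypotheses of (7). Apply (7) to each covariance and sum over $k$. Cauchy–Schwarz, Lemma 2, (15) and (16) then give
$$|e|\le C(1+L)^{-1/2}s_1^{-\delta_1}.\tag{20}$$

For the second bound, allow either choice of $\nu$. Let $v\ge w_*$ be the largest mean power among the terms of $\hat I$, and write $\hat I=I'+vh$. This term belongs to a macro-BS or to the nearest pico-BS, so $h$ does not enter $\chi$. Given everything except $h$, the density of $\log\hat I$ is at most
$$1+I'/v\le(1+1/w_*)\Big(1+\sum_{y\in\Phi}h_y\min(1,w_y)\Big).$$
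For $m<N_1$, the variable $\log(G_{m+1}/G_m)$ has mean $1/m$ and is independent of $G_{N_1}$. Hence
$$0\le F_{m+1}-F_m\le Z/m,\qquad Z:=\mathrm E\Big[H\Big(1+\sum_{y\in\Phi}h_y\min(1,w_y)\Big)\Bigm|\Phi\Big].$$
Also, $F_m\le Z$ for all $m\le N_1$. The Poisson sum in $Z$ has all moments, so $\|Z\|_2\le C\omega_x$. With $m_0=N_1-\min(U,L)$, we obtain
$$|F_m-F_{m'}|\le Z\min\Big(1,\frac{|m-m'|}{\min(m,m')}\Big)\le2Z\,\frac{|m-m_0|+|m'-m_0|}{m_0}.\tag{21}$$
The last step follows by considering whether $\min(m,m')\ge m_0/2$.

For $K=K_x$ or $K=\hat K$,
$$\|\min(U,K)-\min(U,L)\|_2\le C\sqrt{1+\min(U,L)}.$$
For $L\le2U$, this follows from the bound on $\|K-L\|_2$. For $L>2U$, the left side is at most $U\Pr(K<L/2)^{1/2}\le C\sqrt U$. Now use (21) with $m=M_1(K_x)$ and $m'=M_1(\hat K)$, where $\hat K$ is independent of $\Phi$. This gives
$$|e|\le C\eta\,s_1^{-\delta_1},\tag{22}$$
which proves 2).

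If $L\le U/2$, then $\eta\le2\varepsilon$, and (22) proves 1). If $L>U/2$, then $(1+L)^{-1/2}\le2\varepsilon$, and (20) proves 1).

*3) Relative error.* Let $U\le\theta N_1$. Then $\eta\le C_\theta U^{-1/2}$ and $M\ge(1-\theta)N_j$. For $w_x\ge s_j$, the integrand in (14) is at least
$$\Pr\Big(\max_{y\in\Phi}w_y<1,\ I_\infty<\frac{1-\theta}2\Big)\inf_m\Pr(G_m\ge m/2)>0 .$$
Hence $\mathcal A_j\mathcal S_j\ge c_\theta s_j^{-\delta_j}$, and 3) follows from 2). ∎

### D. Proof of Theorem 2

*1) Optimality of the rate.* Take $T_1=1$ and let $T_2\to\infty$. For each $N\ge3$, consider $N_1=N$ and $U=N_2=N-1$. Macro-users send no requests, so $F_m$ does not depend on $N$ or $T_2$. The count $K=K_x$ does not depend on $N$. Put $F_m=F_1$ for $m\le0$, and let $F_\infty=\lim_mF_m=\mathbf 1\{x\text{ serves }u_0\}$. By (18),
$$e_N:=\mathcal A_1(\mathcal S_1-\hat{\mathcal S}_1[\nu^\circ])=\lambda_1\int\sum_k\mathrm{Cov}(\mathbf 1\{K=k\},F_{N-k})\,dx .$$

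We sum this over a window of values of $N$. Fix $A\ge1$, and put $N_-=\lfloor L-2A\sqrt L\rfloor$ and $N_+=\lceil L+2A\sqrt L\rceil$. Apply (7) to the marked process, and write $\Delta=D_yK$ and $g(m)=D_yF_m(\Phi^t)$. Then
$$\sum_{N_-<N\le N_+}e_N=\lambda_1\int\!\!\int\!\!\int_0^1\mathrm E[\Theta]\,dt\,\lambda(dy)\,dx,$$
where
$$\Theta=\sum_{N_-<N\le N_+}\big(g(N-K-\Delta)-g(N-K)\big).$$

The sum telescopes, so $|\Theta|\le2|\Delta|\sup_m|g(m)|$. By (11), $\|\Delta\|_4\le C$. By (19) and $\chi\le\mathbf 1\{w_x>w_*\}$,
$$\big\|\sup_m|g(m)|\big\|_2\le C\min(1,w_x^2)\min(1,w_y).\tag{23}$$
This bound is integrable in $x$ and $y$, and does not depend on $\beta$ or $T_2$.

Inserting $y$ affects finitely many cells, and each has a scheduled user because $\lambda_u=\infty$. Once $T_2$ is large, the pico-users of these cells all send requests to $x$, both before and after the insertion. Hence, almost surely, $\Delta$ is eventually $1$ if $y$ is a pico-BS and $0$ otherwise.

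If $\Delta=0$, then $\Theta=0$. If $\Delta=1$ and $|K-L|\le A\sqrt L$, then $\Theta=g(1)-g(N_+-K)$, with $N_+-K\ge A\sqrt L\to\infty$. By Lemma 1, $\Pr(|K-L|>A\sqrt L)\le CA^{-4}$. Hölder's inequality and dominated convergence now give
$$\liminf_{T_2\to\infty}\sum_{N_-<N\le N_+}e_N\ge\lambda_1\lambda_2\iint\mathrm E[D_yF_1-D_yF_\infty]\,dy\,dx-\frac CA,$$
where $y$ is a pico-BS.

The term $-D_yF_\infty=F_\infty\mathbf 1\{w_y>w_x\}$ has a positive integral that does not depend on $\beta$. The integral of $\mathrm E D_yF_1$ tends to zero as $\beta\to\infty$, by (23) and dominated convergence. Fix $\beta$ and $A$ so that the right side is positive. For every large $T_2$, some $N$ in the window then has $e_N\ge c/\sqrt L$, and $N\sim L$.

Finally, in both models, the probability of $\mathcal U_2$ together with outage is at most
$$\Pr(G_{N-1}\le\beta X_0)\le\beta\,\mathrm EX_0/(N-2).$$
So the pico-users contribute an error $O(1/N)$, and 1) follows.

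*2) Necessity of the correction.* Insert a pico-BS at the origin, with cell $V$. Put $a_0=(P_1/P_2)^{1/\alpha_1}\ge1$ and $\varphi(v)=(1-e^{-\lambda_uv})/v$. The function $\varphi$ is decreasing. The scheduled user has subprobability density $\Pr(z\in V)\zeta(|z|)$, where
$$\zeta(|z|)=\mathrm E[\varphi(|V|)\mid z\in V].$$

Conditioning on $z\in V$ amounts to deleting the pico-BSs in $B(z,|z|)$ and the macro-BSs in $B(z,a_0|z|)$. Since $a_0\ge1$, both disks increase under inclusion as $z$ moves outward along a ray. So $\zeta$ is nonincreasing.

The cell $V$ is an intersection of half-planes and disks, and hence is convex. Let $d$ be the distance to the nearest other BS before the deletion. After the deletion, $V$ contains both $z$ and $B(0,d/(1+a_0))$, so $|V|\ge|z|d/(1+a_0)$. As $\mathrm E[1/d]<\infty$, we get $0<\zeta(|z|)\le C/|z|$. Thus $\zeta$ is not constant.

By the Mecke formula, $Y_2$ is distributed as $|z|$ under the positive density $\Pr(z\in V)/\mathrm E|V|$. Hence $Y_2^2$ and $\zeta(Y_2)$ have strictly negative covariance, and
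$$\mathrm E[(Y_2^\circ)^2]=\mathrm E|V|\;\mathrm E[Y_2^2\zeta(Y_2)]<\mathrm E|V|\;\mathrm E[\zeta(Y_2)]\;\mathrm E[Y_2^2]\le\mathrm E[Y_2^2].$$
The last step holds because $\mathrm E|V|\,\mathrm E\zeta(Y_2)$ is the probability that the cell has a user. Therefore $\ell_2<\bar\ell_2$.

For the stated designs, Theorem 1 gives $\mathcal S-\hat{\mathcal S}[\mathrm{Poi}(L)]\to0$. In both Poisson formulas, macro coverage tends to one, since $M\ge U$. With load $L$, we have $p\to1$, so a pico-user sees only pico interference in the limit. With load $\bar L$, we have $p\to\ell_2/\bar\ell_2<1$, so it also sees a macro process of positive density. Its limiting coverage probability is then strictly smaller. ∎

### E. Proof of Theorem 3

For $u\ge0$, we have $(1-u)u^m/m!\le\Pr(G_m\le u)\le u^m/m!$. Apply this with $u=\beta X$, conditionally on $(M,X)$. Since $X\le X_0$ and $X_0$ has all moments, the two expansions follow, with finite coefficients. In the coupling by the $\xi_y$, $X$ is nonincreasing in $U$. Hence so is $b_2$.

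As $X>0$ almost surely, it remains to show that $\Pr(\mathcal U_1,\ K_{\rm s}\ge U)>0$. Choose $j$ with $T_j>1$. Place a macro-BS $x$ close enough to the origin to serve $u_0$. Place tier-$j$ BSs $x_1,\dots,x_U$ at equally spaced points of the unit circle around $x$, and no other BS in a large disk.

On the open segment from $x$ to $x_i$, the BS $x_i$ is strictly the strongest of $x_1,\dots,x_U$. Along it, $w_{x_i}(z)/w_x(z)$ runs continuously from $0$ to $\infty$. So $V_{x_i}$ contains an open set on which this ratio lies in $(1,T_j)$. This persists under small displacements of the BSs, so such configurations have positive probability. Given any of them, all $U$ cells schedule users in these sets with positive probability. ∎

### F. Proof of Theorem 4

Write $n=N_2$. Constants may depend on $n$, and expectations are restricted to $\mathcal U_2$. Decompose $X=X_2+X_O+X_C$. Here $X_O$ comes from the macro-BSs that receive no request from $u_0$, and $X_C$ comes from those that refuse one.

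Put $t=T_2^{\delta_1-1}$. Given $W$, the variables $X_2$ and $X_O$ are independent. From (9) and $T_2^{\delta_1-k}\le t^k$, we get
$$\frac{\mathrm E[X_2^{n-1}X_O]}{(n-1)!}=\gamma t,\qquad\|X_O\|_r\le C_rt.\tag{24}$$
Let $b=\lim_{\beta\to0}\beta^{-n}(1-\mathcal S)$. By Theorem 3, $b\ge\mathrm E[X^n]/n!$, with equality if $U<N_1-n$.

*1) Upper bound.* For the stated design, Lemma 1 gives $\Pr(K_y>U)\le C_rU^{-r/6}$ for every $r\ge2$. Insert a serving pico-BS $x$ and a macro-BS $y$. The Mecke formula and Cauchy–Schwarz give
$$\mathrm EX_C\le C\iint\mathbf 1\{w_y<w_x\}\frac{w_y}{w_x}\Pr(w_x>w_*)^{1/2}\Pr(K_y>U)^{1/2}\,dy\,dx\le C_rU^{-r/12}.$$
Here we used (1), the bound $\Pr(w_x>w_*)^{1/2}\le C\min(1,w_x^2)$, and (16) with $s_j=1$. Therefore
$$\mathrm E[X^n-(X_2+X_O)^n]\le n\,\mathrm E[X_CX_0^{n-1}]\le n\,(\mathrm EX_C)^{1/2}(\mathrm EX_0^{2n-1})^{1/2},$$
which decays faster than any power of $U$. By (24), $b=b_\infty+(\gamma+o(1))t$. Since $t\sim(\ell_2/N_1)^{\alpha_1/2-1}$, this design attains (6).

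*2) Lower bound.* Convexity of $u\mapsto u^n$ gives, for every design,
$$b\ge b_\infty+\gamma t+\frac{\mathrm E[X_2^{n-1}X_C]}{(n-1)!}.\tag{25}$$
Take any sequence of designs with $b\to b_\infty$. By (25), $T_2\to\infty$, and hence $L\to\infty$.

Suppose that $U\le(1-\theta)L$ along a subsequence, for some $\theta>0$. With $x$ and $y$ inserted, Lemma 1 gives $\Pr(1-q_y\ge\theta/2)\to1$. The Mecke formula gives
$$\mathrm E[X_2^{n-1}X_C]=\lambda_1\lambda_2\iint\mathbf 1\Big\{\frac{w_x}{T_2}<w_y<w_x\Big\}\frac{w_y}{w_x}\,\mathrm E\big[X_2^{n-1}(1-q_y);\,x\text{ serves }u_0\big]dy\,dx .$$
By Fatou's lemma, this has a positive lower limit, which contradicts (25). Therefore
$$\ell_1T_1^{\delta_1}+\ell_2T_2^{\delta_1}\le(1+o(1))U\le(1+o(1))N_1.\tag{26}$$

This implies $t\ge(1-o(1))(\ell_2/N_1)^{\alpha_1/2-1}$, and (25) proves (6). If a sequence attains (6), then (25) and (26) force $\ell_2T_2^{\delta_1}\sim N_1$. By (26) again, $U\sim N_1$ and $T_1=o(T_2)$. ∎

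### G. Proof of Theorem 5

In (14), translate the inserted BS to the origin, and write the position of the typical user as $z=\beta^{-1/\alpha_j}v$. Then
$$\beta^{\delta_j}\mathcal A_j\mathcal S_j=\lambda_j\int\Pr\big(z\in V_0,\ P_j|v|^{-\alpha_j}G_M>I(z)\big)dv,$$
where $I(z)$ is the interference at that user. On $\{z\in V_0\}$, $M$ equals $M_1(K^\circ)$ or $N_2$, and does not depend on $z$.

Fix $v\neq0$. Almost surely, for all large $\beta$, the point $z$ lies in $V_0$ and sends no requests. Indeed, its serving power diverges while all other mean powers stay bounded. Moreover, $I(z)\to I_\infty$, because $w_y(z)\le2^{\alpha_{\max}}w_y$ for all $y\in\Phi$ once $z$ is small enough.

For $\beta\ge N_j$, (15) bounds the integrand by $C\min\{1,(N_jP_j|v|^{-\alpha_j})^2\}$, which is integrable. By dominated convergence, the limit is
$$\lambda_j\int\Pr\big(P_j|v|^{-\alpha_j}G_M>I_\infty\big)dv=\Lambda_j\,\mathrm E\big[(G_M/I_\infty)^{\delta_j}\big].$$
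Since $\mathrm EG_m^{\delta}=\Gamma(m+\delta)/\Gamma(m)$, this equals $c_j$. The same argument applies to the decoupled model, where $M$ is independent of $I_\infty$. ∎

### H. Proof of Theorem 6

Constants may now depend on $N_1$ and $N_2$. Let $\mathcal S'$ be the coverage probability when the serving BS keeps its actual $M$ but no interferer is removed. We compare the gain $\mathcal S-\mathcal S'$ with the loss $\mathcal S(\beta,0,1,1)-\mathcal S'$.

*1) Gain.* For $L\ge1$, Lemma 1 with $r=4$ gives
$$\|q_y\|_2\le2U/L+\Pr(K_y<L/2)^{1/2}\le C/L .$$
Hence $\|q_y\|_2\le C/(1+L)$ for all $L$. By (1),
$$\lambda_1\int\mathbf 1\{w_x/T_j<w_y<w_x\}\,dy=\Lambda_1w_x^{-\delta_1}(T_j^{\delta_1}-1)\le CLw_x^{-\delta_1}.$$
Apply (17) with $q_y'=0$, and then (16). For $\beta\ge N_1$, this gives
$$\mathcal S-\mathcal S'\le C\min(1,L)\,\beta^{-\delta_1}\big(\beta^{-\delta_1}+\beta^{-\delta_2}\big).\tag{27}$$

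*2) Loss.* Insert a macro-BS at the origin, with mean power $w_0(z)$ at $z$. Put $I_\infty(z)=\sum_{y\in\Phi}h_yw_y(z)$. If this BS receives a request, it loses at least one DoF. So the loss is at least
$$\lambda_1\int\Pr\Big(z\in V_0,\ K^\circ\ge1,\ G_{N_1-1}\le\frac{\beta I_\infty(z)}{w_0(z)}<G_{N_1}\Big)dz.\tag{28}$$

Choose $j$ with $T_j=\max(T_1,T_2)$. Fix $R_0>2$ so large that, on $B(0,2)$, every BS outside $B(0,R_0)$ is weaker than the inserted one. Let $\mathcal E$ be the event that the following hold:

- the only point of $\Phi$ in $B(0,R_0)$ is a tier-$j$ BS $x$, with $1\le|x|\le2$;
- $|V_x|\le v_0$ and $\sum_{y\in\Phi}w_y\le v_0$.

For a large constant $v_0$, we have $\Pr(\mathcal E)\ge c$.

On $\mathcal E$, put $\psi(z)=\log(w_x(z)/w_0(z))$. Choose a constant $r_0\le1/2$ such that $\psi<0$ on $B(0,r_0)$ and $\psi>1$ on $B(x,r_0)$. On the rest of $B(0,2)$, the gradient of $\psi$ is bounded. So each segment from $x$ to a point of $B(0,r_0)$ meets the set $\{0<\psi<\min(1,\log T_j)\}$ in length at least $c\min(1,\log T_j)$, at distance at least $r_0$ from $x$.

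Integrating in polar coordinates around $x$, the part of this set in $B(0,2)$ has area at least $c\min(1,\log T_j)\ge c\min(1,L)$. It lies in $V_x$, and a user there sends a request to the inserted BS. The scheduled user of $x$ has density at least $\varphi(v_0)$ on $V_x$. Thus, on $\mathcal E$,
$$\Pr(K^\circ\ge1\mid\Phi)\ge c\min(1,L).$$

Now restrict (28) to the annulus $\beta\le w_0(z)\le2\beta$, which has area $c\beta^{-\delta_1}$. For large $\beta$, it lies in $B(0,r_0)$, and hence in $V_0$ on $\mathcal E$. There, $I_\infty(z)\ge ch_x$ and $\mathrm E[I_\infty(z)\mid\Phi]\le Cv_0$. So, with conditional probability at least $1/2$, the ratio $\beta I_\infty(z)/w_0(z)$ lies in a fixed compact subinterval of $(0,\infty)$. For $u$ in that interval,
$$\Pr(G_{N_1-1}\le u<G_{N_1})=\frac{u^{N_1-1}e^{-u}}{(N_1-1)!}\ge c .$$

Given $\Phi$, the fading is independent of $K^\circ$. Hence (28) is at least $c\min(1,L)\beta^{-\delta_1}$. For all $\beta$ above a value that does not depend on the design, the gain (27) is at most half of this bound. ∎
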